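\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{avg}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[The lower tail of subgraph counts]{The lower tail of subgraph counts in the Erd\H os-R\'enyi random graph $G(n,m)$}
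\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the lower tail of the number of copies of an arbitrary fixed graph $H$ in the dense random graph $G(n,m)$, beyond the Gaussian range. The answer depends on the girth of $H$. For odd girth we find the asymptotic rate of all moderate deviations, outside one critical window. For even girth, and for forests, we find the rate up to an explicit threshold, past which the probability is $\exp(-\Omega(n^2))$. This answers a question, and proves a conjecture, of Alvarado, Dias do Couto and Griffiths. We also show that in a range of sparse densities the girth no longer matters, and the order of the rate is decided by whether $H$ satisfies Sidorenko's inequality.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the probability that a random graph contains fewer copies of a fixed graph $H$ than expected. In $G(n,p)$ a small deficit may be obtained simply by having too few edges, and the lower tail has been studied in depth; see Janson and Warnke~\cite{JW}, Kozma and Samotij~\cite{KS} and, for recent work on sparse graphs,~\cite{Chin,HL}. In $G(n,m)$ the number of edges is fixed, and a deficit has to come from the way in which they are arranged.

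Suppose first that the density is constant, and write $\delta$ for the deficit as a proportion of the mean. The standard deviation corresponds to $\delta$ of order $n^{-3/2}$, where Janson~\cite{Jan} proved a central limit theorem. Goldschmidt, Griffiths and Scott~\cite{GGS} showed that the Gaussian rate persists for $n^{-3/2}\ll\delta\ll n^{-1}$.

Beyond this point the published results concern odd cycles. Neeman, Radin and Sadun~\cite{NRS} proved that for $C_g$ the log probability has order $\delta^{2/g}n^2$, in the range $n^{-3/4}\ll\delta\ll1$ if $g=3$ and $n^{-1}\ll\delta\ll1$ if $g\ge5$. They also found the constant for densities at least $1/2$. Alvarado, Dias do Couto and Griffiths~\cite{ADG} filled the gap for triangles, up to a constant factor. They describe the problem for general $H$ as wide open, and conjecture that the order of the log probability jumps at $\delta=n^{-1}$ if and only if $H$ is triangle-free.

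We address this problem for general $H$. The article makes four contributions.
\begin{enumerate}
\item[(i)] We find the rate function in the window $\delta=\Theta(1/n)$, where the Gaussian range ends (Theorem~\ref{thm:window}).
\item[(ii)] We describe the lower tail beyond this window in terms of the girth of $H$ (Theorem~\ref{thm:main}).
\item[(iii)] We deduce the conjecture of~\cite{ADG} (Corollary~\ref{cor:jump}).
\item[(iv)] We find the order of the rate for every connected $H$ in a polynomial range of sparse densities (Theorem~\ref{thm:sparse}).
\end{enumerate}

Let $H$ have $v$ vertices and $e$ edges, and girth $g$, where $g=\infty$ for a forest. Let $c_2$ be the number of paths of length two in $H$, and $c_k$ the number of cycles of length $k\ge3$, all counted without multiplicity. As in~\cite{GGS}, we assume that $c_2\ge1$. We write $N_H(G)$ for the number of embeddings of $H$ in $G$, and $L_H(m)$ for its mean in $G(n,m)$. Our object of study is the rate
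\[
R_H(\delta)\,:=\,-\log\P\big(N_H(G(n,m))\le(1-\delta)L_H(m)\big)\,.
\]

Fix $p\in(0,1)$, and let $m=\lfloor pN\rfloor$, where $N=\binom n2$. Set
\[
q:=1-p,\qquad \rho:=q/p,\qquad w:=c_2\rho,\qquad \phi(x):=\tfrac12\big(-x-\log(1-x)\big).
\]
In this notation, Theorem 1.1 of~\cite{GGS} gives
\begin{equation}\label{eq:GGS}
R_H(\delta)=(1+o(1))\frac{\delta^2n^3}{4w^2+12c_3^2\rho^3}\qquad\text{for } n^{-3/2}\ll\delta\ll n^{-1}.
\end{equation}

\begin{theorem}\label{thm:window}
If $n\delta\to\xi\in(0,\infty)$, then
\[
\frac{R_H(\delta)}{n}\,\to\,\inf\Big\{\phi(x)+\frac{y^2}{12}\ :\ 0\le x<1,\ y\ge0,\ wx+c_3\rho^{3/2}y\ge\xi\Big\}.
\]
In particular, if $H$ is triangle-free then the limit is $\phi(\xi/w)$ for $\xi<w$, and $\infty$ for $\xi\ge w$.
\end{theorem}

To describe what happens next we need one more constant. For $-p\le u\le q$, let $h(u)$ be the relative entropy of $\mathrm{Ber}(p+u)$ with respect to $\mathrm{Ber}(p)$. For odd $g$, define
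\begin{equation}\label{eq:kappa}
\kappa_g\,:=\,\inf\frac{\frac12\iint h(W(x,y))\,dx\,dy}{|t(C_g,W)|^{2/g}}\,,
\end{equation}
where the infimum is over symmetric $W:[0,1]^2\to[-p,q]$ whose homomorphism density $t(C_g,W)$ is negative. Pinsker's inequality and constant kernels show that $1\le\kappa_g\le1/(4pq)$. For $p>1/2$, the ratio $h(u)/u^2$ is smallest at the negative value $u=q-p$. Hence $\kappa_g=\log(p/q)/(2(p-q))$, which is the constant of~\cite{NRS}.

\begin{theorem}\label{thm:main}
Fix $\eta>0$, and let $\delta=\delta_n\to0$.
\begin{enumerate}
\item[(i)] If $g=3$ and $n\delta\to\infty$, then
\[
R_H(\delta)=(1+o(1))\min\Big\{\frac{n^3y^2}{12\rho^3}+\kappa_3p^2n^2z^2\ :\ y,z\ge0,\ y+z^3=\frac{\delta}{c_3}\Big\}.
\]
\item[(ii)] If $g\ge5$ is odd and $n\delta\ge w+\eta$, then
\[
R_H(\delta)=(1+o(1))\,\kappa_g\,p^2n^2\Big(\frac{\delta-w/n}{c_g}\Big)^{2/g}.
\]
\item[(iii)] If $g$ is even or infinite and $n\delta\ge w+\eta$, then $R_H(\delta)\ge cn^2$ for all large $n$, where $c=c(H,p,\eta)>0$.
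\end{enumerate}
\end{theorem}

Together with~\eqref{eq:GGS}, this proves Conjecture 1.2 of~\cite{ADG}.

\begin{cor}\label{cor:jump}
Let $-3/2<\beta<0$. If $\beta<-1$, then $R_H(n^\beta)=n^{3+2\beta+o(1)}$. If $\beta>-1$, then
\[
R_H(n^\beta)=\begin{cases}
n^{\min\{3+2\beta,\ 2+2\beta/3\}+o(1)}&\text{if } g=3,\\
n^{2+2\beta/g+o(1)}&\text{if $g\ge5$ is odd},\\
\Theta(n^2)\text{ or }\infty&\text{otherwise.}
\end{cases}
\]
Thus the exponent jumps at $\beta=-1$ if and only if $H$ is triangle-free.
\end{cor}

\begin{remark}
The variables $x$, $y$ and $z$ correspond to three causes of a deficit. First, the variance of the degrees may be $1-x$ times its usual value. This removes a proportion $wx/n$ of the copies, and is exhausted when the graph is regular. Second, edges may have a slight preference for pairs of small codegree. Third, a small set of vertices may carry a structure with too few shortest cycles.
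\end{remark}

\begin{remark}
In (iii) the order $n^2$ is correct whenever the event is non-empty, as there are at most $2^N$ graphs. The event can be non-empty: for $H=C_4$ and $p=1/2$ we have $w=4$, while Paley graphs have $\delta\sim5/n$. We do not find the constant in (iii), nor the rate for triangle-free $H$ when $n\delta\to w$, and we leave $\kappa_g$ in variational form for $p<1/2$.
\end{remark}

Sparse random graphs behave differently. Say that $H$ is \emph{Sidorenko} if $t(H,W)\ge(\iint W)^e$ for every bounded symmetric $W\ge0$. No non-bipartite graph has this property.

\begin{theorem}\label{thm:sparse}
Let $H$ be connected. There is $c=c(H)>0$ such that the following holds for all large $n$, whenever $p=m/N\ge n^{-c}$ and $p^c\le\delta\le c$. If $H$ is Sidorenko, then $R_H(\delta)=\infty$. If not, then
\[
c\,m\delta\log(1/\delta)\,\le\,R_H(\delta)\,\le\,c^{-1}m\delta\log(1/\delta)\,.
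\]
\end{theorem}

\subsection*{A discussion of our approach}

We expand $N_H$ in terms of signed counts of the subgraphs of $H$, as in~\cite{Jan}, and show that only stars and shortest cycles matter. The closest earlier work is on the local form of Sidorenko's conjecture. Lov\'asz~\cite{Lov} proved it for bipartite graphs, and Fox and Wei~\cite{FW} showed that it holds precisely for forests and graphs of even girth. The idea of collecting stars and complete bipartite graphs into convex functions is taken from~\cite{Lov}.

There are two obstacles to using these results here. The kernels in~\cite{Lov} are at most twice their mean, which excludes graphs with $p<1/2$. More seriously, we need accuracy $o(1/n)$, and the terms with two identified vertices have order $1/n$. Girth four is the hardest case, since every complete bipartite subgraph may contribute at this order. We treat it by comparing the graph with a nearby typical graph.

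It then remains to understand degrees and cycles jointly. For upper bounds we reveal the pairs at independent uniform times and bound the relative entropy at each time. This is a discrete relative of the representation of entropy by a drift (see Lehec~\cite{Leh}). For lower bounds we reveal the pairs in a fixed order and bias each one using those before it. The bias towards small centred codegrees is inspired by~\cite{ADG}, and the role of large negative eigenvalues was discovered in~\cite{NRS}.

\subsection*{Layout of the article}

Section~\ref{sec:exp} contains the deterministic expansion, and Section~\ref{sec:conc} the estimates which control its error terms. In Section~\ref{sec:even} we prove Theorem~\ref{thm:main}(iii). In Section~\ref{sec:deduce} we reduce the other dense results to three propositions, which are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Theorem~\ref{thm:sparse} is proved in Section~\ref{sec:sparse}.

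\subsection*{Notation}

We write $\P_p$ and $\P_m$ for the laws of $G(n,p)$ and $G(n,m)$, so that $\P_m(\cE)\le Cn\P_p(\cE)$ for every event $\cE$. Relative entropy is denoted by $\KL$.

For a graph with adjacency matrix $A$, let $B_{ij}=A_{ij}-p$ for $i\ne j$, let $B_{ii}=0$, and let $d=B\one$ be the vector of degree deviations. The letter $f$ denotes a pair of vertices, and we identify symmetric matrices with zero diagonal with vectors in $\mathbb R^N$. We write $|\cdot|$ for the Euclidean norm of a vector, and $\|\cdot\|_k$ for the Schatten norm of a matrix. Thus $\|\cdot\|_2$ is the Frobenius norm and $\|\cdot\|_\infty$ is the operator norm.

Constants $c,C>0$ may depend on $H$, $p$ and other fixed parameters, but not on the small parameter $\eps$. We assume that $n$ is large, and pass to subsequences freely.

\section{An expansion of the subgraph count}\label{sec:exp}

In this section $G$ is any graph with $m$ edges, and $U:=B/p$. For a multigraph $F$, let $t(F)$ be the average of $\prod_{ab\in E(F)}U_{\varphi(a)\varphi(b)}$ over all maps $\varphi:V(F)\to[n]$, and let $s(F)$ be the average over injective maps. Writing $A_{ij}=p(1+U_{ij})$ and expanding, we obtain
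\begin{equation}\label{eq:X}
X\,:=\,\frac{N_H(G)}{L_H(m)}-1\,=\,\sum_{F}s(F)+O(n^{-2}).
\end{equation}
The sum is over non-empty $F\subseteq E(H)$, regarded as graphs without isolated vertices.

Let $\omega_k:=\|U\|_k/n$ and $\omega:=\omega_\infty$. Then $\omega_2=\Theta(1)$, so $\omega\ge cn^{-1/2}$, and $t(C_k)=\omega_k^k$ for even $k$. If a multigraph has a loop then $t=0$, and if it has an edge of multiplicity one then $t=O(\omega)$. If it has an isolated edge then $t=O(n^{-2})$, because the number of edges of $G$ is fixed. By inclusion-exclusion,
\begin{equation}\label{eq:inj}
s(F)=t(F)-\frac1n\sum_{\{a,b\}}t(F/ab)+O(\omega/n),
\end{equation}
where $F/ab$ is obtained by identifying $a$ and $b$. Now $F/ab$ has a loop or a simple edge unless $F=K_{2,j}$ and $\{a,b\}$ is one of its sides. Writing $\wedge=K_{2,1}$, we therefore have
\begin{equation}\label{eq:inj2}
\begin{aligned}
s(\wedge)&=t(\wedge)-\rho/n+O(\omega/n),\\
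s(F)&=t(F)+O(\omega/n)\quad\text{if $F$ is not of the form }K_{2,j}.
\end{aligned}
\end{equation}

For $x\in[n]^a$ let $U_a(x):=n^{-1}\sum_y\prod_{i\le a}U_{x_iy}$, and write $\av$ for the average over $x$. Then
\[
\av U_1^2=t(\wedge)\qquad\text{and}\qquad\av U_a^2=t(K_{2,a})=\av U_2^a\le Ct(C_4)\quad(a\ge2).
\]
We set $\Delta:=t(\wedge)+t(C_4)$, and note that $\omega^4\le\Delta\le C\omega^2$.

Let $\psi_k(u):=(1+u)^k-1-ku$. For $k\ge2$ this function is convex and at least $u^2$ on $[-1,\infty)$. The sum of $t(F)$ over the stars $F\subseteq H$ with at least two edges is
\[
\cS:=\sum_{a\in V(H)}\av\psi_{\deg a}(U_1).
\]
As $U_1(i)=d_i/pn\ge-1$, we have $\cS\ge t(\wedge)$. Moreover,
\begin{equation}\label{eq:S}
\cS=(c_2+o(1))\,t(\wedge)=(w+o(1))\frac{|d|^2}{pqn^3}\qquad\text{if }\max_i|d_i|=o(n).
\end{equation}

Let $\cB$ be the sum of $t(F)$ over the subgraphs $F\cong K_{a,b}$ of $H$ with $a,b\ge2$. Let $\cC:=\sum_F\sum_{\{a,b\}}t(F/ab)$, where $F$ is as in~\eqref{eq:X}.

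\begin{prop}\label{prop:exp}
Let $H$ be triangle-free. Then
\[
X=\begin{cases}
\cS-w/n+O\big(\omega\,t(\wedge)+\omega/n\big)&\text{if }g=\infty,\\[1mm]
\cS-w/n+c_gt(C_g)+O\big(\omega^{1/g}(t(\wedge)+\omega_g^g)+\omega/n\big)&\text{if }5\le g<\infty,\\[1mm]
\cS+\cB-\cC/n+O\big(\omega\Delta+\omega/n\big)&\text{if }g=4.
\end{cases}
\]
\end{prop}

This is immediate from~\eqref{eq:X}--\eqref{eq:inj2} and parts (ii)--(iv) of the following lemma.

\begin{lem}\label{lem:signed}
Let $F$ be a graph which is not a star, and has no isolated vertices or isolated edges.
\begin{enumerate}
\item[(i)] If $F$ is not complete, then $|t(F)|\le C(t(C_4)\Delta)^{1/2}$.
\item[(ii)] If $F$ is a forest, then $|t(F)|\le C\omega\,t(\wedge)$.
\item[(iii)] If $F$ is triangle-free and not complete bipartite, then $|t(F)|\le C\omega\Delta$.
\item[(iv)] If $F$ has girth at least $g\ge5$ and $F\ne C_g$, then $|t(F)|\le C\omega^{1/g}(t(\wedge)+\omega_g^g)$.
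\end{enumerate}
\end{lem}

\begin{proof}
For a vertex $a$ of $F$, let $\nu_a:=(\av U_{\deg a}^2)^{1/2}$. If $a$ and $b$ are non-adjacent, then averaging out their variables produces factors $U_{\deg a}$ and $U_{\deg b}$. By Cauchy-Schwarz, $|t(F)|\le C\nu_a\nu_b$. This gives (i): if every vertex of degree at least two were adjacent to all the others, then $F$ would be a star or complete.

Suppose that, in addition, there is an edge $a'b'$ disjoint from $\{a,b\}$ with $a\not\sim b'$ and $b\not\sim a'$. After averaging out $a$ and $b$, fix all the variables except those of $a'$ and $b'$. Apart from the edge $a'b'$, each factor depends on at most one of these two variables. Using the operator norm of $U$, and then Cauchy-Schwarz, we obtain
\[
|t(F)|\le C\omega\,\nu_a\nu_b.
\]
If $F$ is disconnected, we take $a,b$ in one component and $a'b'$ in another, choosing $a,b$ to be leaves in case (ii). If $F$ is a tree, we take $a,b$ to be the ends of a longest path $aa'b'\cdots b$. A connected triangle-free graph which is not complete bipartite contains an induced path $aa'b'b$. This proves (ii) and (iii).

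In (iv) we may assume, by (ii), that $F$ has a shortest cycle, of length $k\ge g$. If $F=C_k$, then $k>g$ and $|t(F)|\le C\omega\,\omega_g^g$. Otherwise choose a vertex $a$ off the cycle. As $k\ge5$, it has at most one neighbour on the cycle. Label the cycle so that this neighbour, if it exists, has variable $x_1$.

Average out $a$, and fix the other variables off the cycle. The cycle is induced, so the average over $x_2,\dots,x_k$ is a bounded multiple of
\[
n^{1-k}(UD_2UD_3\cdots D_kU)_{x_1x_1},
\]
where the $D_i$ are bounded diagonal matrices. By Cauchy-Schwarz and H\"older's inequality, the mean square of this over $x_1$ is at most $Cn^{2-2k}\|D_2U\cdots D_kU\|_2^2\le C\omega_{2k-2}^{2k-2}$. Therefore
\[
|t(F)|\le C\nu_a\,\omega_{2k-2}^{k-1}\le C\big(t(\wedge)^{1/2}+\omega_4^2\big)\,\omega_g^{g-1}.
\]
Interpolating between $\omega_2$ and $\omega_g$ gives $\omega_4^2\le C\omega_g^{1+2/(g-2)}$. Also
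\[
t(\wedge)^{1/2}\omega_g^{g-1}\le\omega_g^{g/2-1}\big(t(\wedge)+\omega_g^g\big).
\]
Since $\omega_g\le C\omega^{1/2}$, part (iv) follows.
\end{proof}

\section{Concentration inequalities}\label{sec:conc}

We now control the error terms in the random graph.

\begin{lem}\label{lem:tal}
Let $Y$ be an $n\times n$ matrix whose entries are centred, bounded by $2$ and independent (possibly up to symmetry). For every $b\ge n$, with probability at least $1-\exp(-b)$ we may write $Y=Y^\flat+Y^\sharp$, where
\[
\|Y^\flat\|_\infty\le C\sqrt n\qquad\text{and}\qquad\|Y^\sharp\|_2\le C\sqrt b.
\]
In this case $\|Y\|_k\le C(n^{1/2+1/k}+\sqrt b)$ for all $2\le k\le\infty$.
\end{lem}

\begin{proof}
Hoeffding's inequality and a net on the sphere give $\|Y\|_\infty\le C\sqrt n$ with probability at least $1-\exp(-n)$. Hence the Frobenius distance from $Y$ to this operator norm ball has median zero. It is a convex, $\sqrt2$-Lipschitz function of the independent entries. By Talagrand's inequality for such functions (see~\cite{BLM}), it exceeds $u$ with probability at most $2\exp(-cu^2)$.
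\end{proof}

When $Y$ is symmetric we take $Y^\flat$ and $Y^\sharp$ symmetric. The next lemma deals with graphs, such as cliques, to which Lemma~\ref{lem:signed} does not apply. A \emph{linear forest} is a disjoint union of paths.

\begin{lem}\label{lem:mom}
Let $b\ge n$ and $\alpha:=\sqrt b/n$. With $\P_p$-probability at least $1-\exp(-b)$, the following hold for all $F\subseteq E(H)$.
\begin{enumerate}
\item[(i)] If $F$ contains a linear forest with three edges, then $|s(F)|\le C\alpha^3$.
\item[(ii)] If $F$ contains $C_4$, then $|s(F)|\le C(\alpha^4+\alpha/n)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F'\subseteq F$ be the given subgraph, and let $r$ be an even integer with $b\le r\le b+2$. By Markov's inequality it suffices to bound the $L^r$ norm of $s(F)$.

Colour $[n]$ uniformly at random with the vertices of $F$. Up to a constant factor, $s(F)$ is the expectation over the colouring of the part of its defining sum which comes from colour-preserving maps. By Jensen's inequality we may fix the colouring. The edges of $F$ now use independent blocks of $U$. By Jensen's inequality again, we may subtract an independent copy from each block, which makes the entries symmetric.

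In the expansion of the $r$th moment, a term vanishes unless every entry occurs an even number of times, and otherwise it is at most $C^r$. We only increase the number of surviving terms if we drop this condition for the edges outside $F'$, and enlarge each colour class to size $n$. Hence the $L^r$ norm of $s(F)$ is at most $C$ times that of $t'$, the density of $F'$ with its edges weighted by independent $n\times n$ matrices $Y_1,Y_2,\dots$ of uniform signs.

In case (i) we have $|t'|\le n^{-3}\prod_i\|Y_i\|_\infty$, and Lemma~\ref{lem:tal} gives the result. In case (ii) we have $t'=n^{-4}\tr(Y_1Y_2Y_3Y_4)$. Apply Khintchine's inequality in $Y_1$, and use $\|Y_2Y_3Y_4\|_2\le\prod_{i\ge2}\|Y_i\|_6$. By Lemma~\ref{lem:tal}, the $L^r$ norm is at most $Cn^{-4}\sqrt r\,(n^{2/3}+\sqrt r)^3\le C(\alpha/n+\alpha^4)$.
\end{proof}

\begin{prop}\label{prop:reduce}
Fix $L\ge1$.
\begin{enumerate}
\item[(i)] With $\P_m$-probability at least $1-\exp(-Ln)$, we have $\|B\|_\infty\le C\sqrt n$ and
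\[
X=\cS-w/n+c_3t(C_3)+O(n^{-3/2}).
\]
\item[(ii)] Let $H$ and $\delta$ be as in Theorem~\ref{thm:main}(i) or (ii). With $\P_m$-probability at least $1-\exp(-Ln^2\delta^{2/g})$, we have
\[
X=\cS-w/n+c_gt(C_g)+o\big(t(\wedge)+\delta\big).
\]
\end{enumerate}
\end{prop}

\begin{proof}
For (i), apply Lemmas~\ref{lem:tal} and~\ref{lem:mom} with $b=2Ln$. The only graphs $F$ with no linear forest of three edges are stars, the triangle and two disjoint edges. These are handled by~\eqref{eq:inj2}.

For (ii), take $b=2Ln^2\delta^{2/g}$, so that $\omega=O(\delta^{1/g})=o(1)$. If $g\ge5$, then $\omega_g^g=O(n^{1-g/2}+\delta)=O(\delta)$, and we use Proposition~\ref{prop:exp}. If $g=3$, then errors of order $1/n$ are negligible, and $t(C_4)=O(1/n+\delta^{4/3})=o(\delta)$. Lemma~\ref{lem:mom}(ii) deals with cliques on at least four vertices. Lemma~\ref{lem:signed}(i) deals with all other terms, except stars, triangles and the negligible terms with an isolated edge.
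\end{proof}

Our lower bounds on probabilities will come from a change of measure. To \emph{adjust} a graph means to add or delete uniformly random edges until it has exactly $m$.

\begin{lem}\label{lem:change}
Suppose that a graph sampled from a law $Q$, and then adjusted, lies in $\cE$ with probability $1-o(1)$. Then $-\log\P_m(\cE)\le(1+o(1))(\KL(Q\|\P_p)+1)$.
\end{lem}

\begin{proof}
Adjustment maps $\P_p$ to $\P_m$. Relative entropy does not increase when we adjust, nor when we then record only whether $\cE$ occurs.
\end{proof}

\section{Graphs of even girth -- Theorem~\ref{thm:main}(iii)}\label{sec:even}

Fix a small $\eps>0$. By Lemma~\ref{lem:tal}, we have $\omega\le\eps$ except with probability $\exp(-\Omega(n^2))$. If $H$ is a forest or $g\ge6$ is even, then on this event Proposition~\ref{prop:exp} gives $X\ge-(w+C\eps)/n$, since $\cS\ge t(\wedge)$ and $t(C_g)=\omega_g^g$. This proves the theorem in these cases.

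Suppose now that $g=4$. For $I\subseteq V(H)$, let $k(I)$ be the number of common neighbours of $I$. Counting each complete bipartite subgraph from both of its sides, we have
\begin{equation}\label{eq:B}
\cB=\frac12\sum_{|I|\ge2,\ k(I)\ge2}\av\psi_{k(I)}(U_{|I|}).
\end{equation}
Choose $\theta>0$ such that $\psi_k(u)\ge u^2/2$ for all $u\ge-1-\theta$ and $2\le k\le v$. If $p<1/2$ then $U_a$ may be much smaller than $-1$, but we show that this is rare.

\begin{lem}\label{lem:rare}
For $2\le a\le v$, the proportion of $x\in[n]^a$ with $U_a(x)<-1-\theta$ is at most $C\omega^2\Delta$.
\end{lem}

\begin{proof}
As $1+U\ge0$, we have
\[
0\le\frac1n\sum_y\prod_{i\le a}(1+U_{x_iy})=1+\sum_{\emptyset\ne J\subseteq[a]}U_{|J|}(x_J).
\]
So if $U_a(x)<-1-\theta$, then $U_{|J|}(x_J)\ge2^{-a}\theta$ for some proper subset $J$. The proportion is thus at most $C\sum_J\av\big(U_{|J|}(x_J)^2U_a(x)^2\big)$, summed over non-empty proper subsets $J$.

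For $i\notin J$, the function $x_i\mapsto U_a(x)$ is the image of a bounded vector under $U/n$, and so has mean square at most $C\omega^2$. Finally, $\av U_{|J|}^2\le C\Delta$.
\end{proof}

It follows from~\eqref{eq:B} that $\cB\ge t(C_4)/4-C\omega^2\Delta$, and so $X\ge(1/4-C\omega)\Delta-C/n$ by Proposition~\ref{prop:exp}. Hence, if $\omega\le\eps$ and $X\le0$, then $\Delta\le C/n$. In that case $\omega\le Cn^{-1/4}$, and
\begin{equation}\label{eq:g4}
X\ge\cB-\cC/n-o(1/n).
\end{equation}

We bound the right hand side by comparison. Call a graph $G^0$ with $m$ edges \emph{typical} if it satisfies the conclusions of Proposition~\ref{prop:reduce}(i) with $L=1$, and if $|U^0_a(x)|\le n^{-1/2}\log n$ for all $a\le v$ and all $x$ with distinct coordinates. Here the superscript $0$ refers to $G^0$. By Hoeffding's inequality, $G(n,m)$ is typical with probability $1-o(1)$. Comparing Propositions~\ref{prop:exp} and~\ref{prop:reduce}(i), a typical graph has
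\begin{equation}\label{eq:typ}
\cB^0-\cC^0/n=-w/n+o(1/n).
\end{equation}

\begin{lem}\label{lem:compare}
Suppose that $G$ has $\Delta\le C/n$, and differs from a typical graph $G^0$ in at most $\eps n^2$ pairs. Then $\cB\ge\cB^0-C\sqrt\eps/n$ and $|\cC-\cC^0|\le C\eps$.
\end{lem}

Let us see that this completes the proof. The edit distance to the set of typical graphs is Lipschitz, and vanishes with probability $1-o(1)$. By the Hoeffding-Azuma inequality for $G(n,m)$ (see~\cite[Corollary 3.2]{GGS}), it is at most $\eps n^2$ except with probability $\exp(-\Omega(n^2))$. Outside the two exceptional events, either $X>0$, or~\eqref{eq:g4},~\eqref{eq:typ} and Lemma~\ref{lem:compare} give $X\ge-(w+C\sqrt\eps)/n$. We take $\eps$ small in terms of $\eta$.

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
The bound on $\cC$ holds because changing one pair changes each density by $O(n^{-2})$. For $\cB$, fix $2\le a,k\le v$, and write $u=U_a(x)$ and $u_0=U_a^0(x)$.

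Let $\Gamma:=UU^0/n$ and $\Gamma^0:=(U^0)^2/n$. Since $\|U^0\|_\infty\le C\sqrt n$, we have
\[
\|\Gamma\|_2,\ \|\Gamma^0\|_2\le C\sqrt n\qquad\text{and}\qquad\|\Gamma-\Gamma^0\|_2\le C\sqrt{\eps n}.
\]
The entries of these matrices are bounded and $a\ge2$, so by Cauchy-Schwarz
\begin{equation}\label{eq:linear}
\big|\av u_0(u-u_0)\big|=n^{-2}\Big|\sum_{y,y'}\big(\Gamma_{yy'}^a-(\Gamma^0_{yy'})^a\big)\Big|\le C\sqrt\eps/n.
\end{equation}

It remains to bound $\psi_k(u)-\psi_k(u_0)-k(k-1)u_0(u-u_0)$ from below. There are three kinds of $x$.

If $x$ has a repeated coordinate, this quantity is at least $-C|u-u_0|$. Such $x$ form a proportion $O(1/n)$, and the average of $|u-u_0|$ over them is $O(\eps)$, as each coordinate is uniformly distributed.

If $u<-1-\theta$, it is at least $-C$. By Lemma~\ref{lem:rare}, such $x$ form a proportion $o(1/n)$.

For all other $x$ we have $\psi_k(u)\ge\psi_k(u_0)+\psi_k'(u_0)(u-u_0)$. This is convexity if $u\ge-1$; otherwise the left hand side is at least $1/2$ and the right hand side is $o(1)$. So the quantity is at least $-Cn^{-1}(\log n)^2|u-u_0|$, and $\av|u-u_0|=O(n^{-1/2})$.

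Combining these with~\eqref{eq:linear} gives $\av\psi_k(u)\ge\av\psi_k(u_0)-C\sqrt\eps/n$. Now use~\eqref{eq:B}.
\end{proof}

\section{Deviations of degrees and cycles -- Theorems~\ref{thm:window} and~\ref{thm:main}}\label{sec:deduce}

In this section we state three results on $|d|^2$ and $\tr B^g=(pn)^gt(C_g)$, and deduce the remaining dense results from them. For odd $g$ and $T>0$, let $\Psi(T):=\kappa_gT^{2/g}$ if $g\ge5$, and
\[
\Psi(T):=\min\Big\{\frac{T_1^2}{12(pqn)^3}+\kappa_3T_2^{2/3}\ :\ T_1,T_2\ge0,\ T_1+T_2=T\Big\}\quad\text{if }g=3.
\]
Note that $\Psi(T)\le\Psi(\lambda T)\le\lambda^2\Psi(T)$ for $\lambda\ge1$.

\begin{prop}\label{prop:joint}
Fix $L\ge1$, $0\le x<1$ and $y\ge0$, and let $\eps>0$ be small. The event that $\|B\|_\infty\le L\sqrt n$, $\max_i|d_i|\le\eps n$, $|\sum_id_i|\le n^{5/4}$,
\[
|d|^2\le(1-x)pqn^2\qquad\text{and}\qquad\tr B^3\le-y(pq)^{3/2}n^2
\]
has $\P_p$-probability at most $\exp\big(-(\phi(x)+y^2/12-C\sqrt\eps)n\big)$. If $x=0$ or $y=0$, then the corresponding displayed condition may be dropped.
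\end{prop}

\begin{prop}\label{prop:cycle}
Let $g$ be odd and $T=o(n^g)$. Suppose that $T\gg n^2$ if $g=3$, and that $T=\Omega(n^{g-1})$ if $g\ge5$. Then
\[
\P_p(\tr B^g\le-T)\le\exp\big(-(1-o(1))\Psi(T)\big).
\]
\end{prop}

\begin{prop}\label{prop:lower}
Fix $0\le x<1$ and an odd $g\ge3$. Let $0\le T_1=O(n^{9/4})$, with $T_1=0$ if $g\ge5$. Let $T_2$ satisfy the hypotheses on $T$ in Proposition~\ref{prop:cycle}, or be zero if $g=3$. Suppose that
\[
b:=n\phi(x)+\frac{T_1^2}{12(pqn)^3}+\kappa_gT_2^{2/g}=\Omega(n).
\]
Then, with $\P_m$-probability at least $\exp(-(1+o(1))b)$, we have $\max_i|d_i|=o(n)$,
\[
|d|^2=(1-x+o(1))pqn^2\qquad\text{and}\qquad\tr B^g=-T_1-T_2+o\big(T_2+b^{1/2}n^{3/2}\big).
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Let $\Phi$ be the infimum in the theorem. If it is finite, choose a nearly optimal pair $(x,y)$ with $wx+c_3\rho^{3/2}y>\xi$. Apply Proposition~\ref{prop:lower} with $g=3$, $T_1=y(pq)^{3/2}n^2$ and $T_2=0$. Remove from the resulting event the exceptional event of Proposition~\ref{prop:reduce}(i), with $L$ large. By~\eqref{eq:S}, what remains satisfies $X\le-\delta$. Hence $\limsup R_H(\delta)/n\le\Phi$.

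For the other direction, fix $\Phi'<\Phi$. By compactness there are $\eps_0>0$ and finitely many pairs $(x_j,y_j)\in[0,1)\times[0,\infty)$, with $\phi(x_j)+y_j^2/12>\Phi'$, which have the following property. Every $(x,y)\in[0,1]\times[0,\infty)$ with $wx+c_3\rho^{3/2}y\ge\xi-\eps_0$ has $x\ge x_j$ and $y\ge y_j$ for some $j$.

Suppose that $X\le-\delta$, and that the conclusions of Proposition~\ref{prop:reduce}(i) hold, with $L>\Phi'$. As $|d|^2\le Cn^2$, the set $I$ of vertices with $|d_i|>\eps n/2$ has size bounded in terms of $\eps$. Let $B'$ and $d'$ correspond to $G-I$. Then $\sum_id_i'=O(n)$ and $|d'|^2=\sum_{i\notin I}d_i^2+O(n^{3/2})$. By interlacing, $\tr B'^3=\tr B^3+O(n^{3/2})$. Since $\psi_k\ge0$, we have
\[
\cS\ge(w-C\eps)\frac{|d'|^2}{pqn^3}-o(1/n).
\]
Let $x$ and $y$ be the positive parts of $1-|d'|^2/(pqn^2)$ and $-\tr B'^3/((pq)^{3/2}n^2)$. It follows that $wx+c_3\rho^{3/2}y\ge\xi-C\eps$.

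For small $\eps$, we now apply Proposition~\ref{prop:joint} to $G-I$ with each pair $(x_j,y_j)$, and sum over the polynomially many choices of $I$. This gives $\liminf R_H(\delta)/n\ge\Phi'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
Let $T:=(pn)^g(\delta-w/n)/c_g$. The claimed rate is $(1+o(1))\Psi(T)$, which is $O(n^2\delta^{2/g})$. So we may ignore the exceptional event of Proposition~\ref{prop:reduce}(ii), taking $L$ large. Note that $\delta-w/n=\Theta(\delta)$.

As $\cS\ge t(\wedge)$, the event $X\le-\delta$ then implies $\tr B^g\le-(1-o(1))T$. Proposition~\ref{prop:cycle} gives the upper bound on its probability.

For the lower bound we use Proposition~\ref{prop:lower}, with $T_1+T_2=(1+\eps)T$. If $g\ge5$, take $T_1=0$ and $x=1-\eps^2$. Then $n\phi(x)=o(\Psi(T))$, and $\cS\le C\eps^2\delta$ by~\eqref{eq:S}. If $g=3$, take $x=0$, so that $\cS=o(\delta)$. Choose $T_1$ and $T_2$ asymptotically optimal in the definition of $\Psi$, with each either zero or of order $T$. Optimality ensures that $T_1=O(n^{9/4})$ and $b^{1/2}n^{3/2}=O(T)$. In both cases we obtain $X\le-\delta$, and we let $\eps\to0$.
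\end{proof}

\section{Upper bounds -- Propositions~\ref{prop:joint} and~\ref{prop:cycle}}\label{sec:upper}

Let $W$ be a symmetric matrix with zero diagonal and entries in $[-p,q]$. Let $\P_W$ be the law under which the pairs $f$ are edges independently, with probabilities $p+W_f$. Put $Y:=B-W$ and $\Lambda_f(\zeta):=\log\E_W\exp(\zeta Y_f)$. Then
\begin{equation}\label{eq:Lambda}
0\le\Lambda_f''\le1/4\qquad\text{and}\qquad\Lambda_f(\zeta)\le\tfrac12(pq+|W_f|)\zeta^2+|\zeta|^3.
\end{equation}

Give the pairs independent uniform times $\tau_f\in[0,1]$, independent of everything else. For any matrix $\Gamma$, let $\Gamma^t$ be obtained by setting to zero the entries with $\tau_f>t$. In this section $t$ always denotes a time.

\begin{lem}\label{lem:entropy}
For each $f$, let $\zeta_f^t$ be a bounded function of $t$ and $(Y^t_{f'})_{f'\ne f}$. Then, for every event $\cE$ of positive probability,
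\[
-\log\P_W(\cE)\ge\int_0^1\E\sum_f\big(Y_f\zeta_f^t-\Lambda_f(\zeta_f^t)\big)\,dt,
\]
where in the expectation the graph has law $\P_W(\,\cdot\mid\cE)$.
\end{lem}

\begin{proof}
Fix the times and reveal the pairs in order. This shows that the exponential of $\sum_f(Y_f\zeta_f^{\tau_f}-\Lambda_f(\zeta_f^{\tau_f}))$ has $\P_W$-mean one. By Jensen's inequality, the mean of this sum given $\cE$ is at most $-\log\P_W(\cE)$. Now average over the times.
\end{proof}

We first apply this to triangles alone.

\begin{lem}\label{lem:gauss}
\begin{enumerate}
\item[(i)] For all $T,\gamma>0$,
\[
\P_W\big(\|Y\|_4\le\gamma,\ \tr Y^3\le-T\big)\le\exp\big(-cT^2/(\gamma^4+n^3)\big).
\]
\item[(ii)] Fix $L\ge1$. Let $n\le b\le Ln^{3/2}$, $\|W\|_2^2\le Lb$ and $0\le T\le Lb^{1/2}n^{3/2}$. Let $\cE$ be the event that $\tr Y^3\le-T$ and that $Y=Y^\flat+Y^\sharp$, with $\|Y^\flat\|_\infty\le L\sqrt n$ and $\|Y^\sharp\|_4\le\eps n^{3/4}$. Then
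\[
\P_W(\cE)\le\exp\Big(-\frac{T^2}{12(pqn)^3}+C\sqrt\eps\,b\Big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z^t$ be the off-diagonal part of $(Y^t)^2$, and apply Lemma~\ref{lem:entropy} with $\zeta^t=-\theta Z^t$, where $\theta\ge0$. In both cases,
\begin{equation}\label{eq:gain}
\E\sum_fY_f\zeta_f^t=-\tfrac12\theta t^2\,\E\tr Y^3\ge\tfrac12\theta t^2T.
\end{equation}
Given $Y$, Lemma~\ref{lem:tal} applies to $Y^t-tY$. So in case (i) we have $\E|Z^t|^2\le\E\|Y^t\|_4^4\le C(\gamma^4+n^3)$. Use $\Lambda_f(\zeta)\le\zeta^2/8$ and optimise $\theta$.

In case (ii), take $\theta=T/(pqn)^3$. We may assume that $-\log\P_W(\cE)\le Cb$. Marton's inequality (see~\cite{BLM}) states that a law $Q$ may be coupled with a product measure $P$ on $N$ coordinates so that the mean Hamming distance is at most $(N\KL(Q\|P)/2)^{1/2}$. Since also $\sum_f|W_f|=O(n\sqrt b)$, we may couple the conditioned graph with a matrix $B^0$ of law $\P_p$ so that $\Gamma:=Y-B^0$ has $\E\|\Gamma\|_2^2=o(n^2)$.

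Write $\Gamma^t=tY^\sharp+\Gamma'$, where $\Gamma'=t(Y^\flat-B^0)+(\Gamma^t-t\Gamma)$. By Lemma~\ref{lem:tal}, $\|\Gamma'\|_\infty\le C\sqrt n$ except with exponentially small probability. As $\|Y^\sharp\|_2\le\eps n$, we also have $\E\|\Gamma'\|_2^2\le C\eps^2n^2$. Hence $\E\|\Gamma^t\|_4^4\le C\eps^2n^3$. If $Z_0^t$ is the off-diagonal part of $((B^0)^t)^2$, then H\"older's inequality gives
\[
\E|Z^t-Z_0^t|^2\le C\eps n^3.
\]

By the first part of~\eqref{eq:Lambda}, replacing $Z^t$ by $Z_0^t$ changes $\E\sum_f\Lambda_f(\zeta_f^t)$ by $O(\sqrt\eps\,b)$. Each entry of $Z_0^t$ is a sum of independent centred variables, with variance $t^2(pq)^2(n-2)$ and fourth moment $O(n^2)$. The second part of~\eqref{eq:Lambda} now gives
\begin{equation}\label{eq:loss}
\E\sum_f\Lambda_f(\zeta_f^t)\le\tfrac14\theta^2t^2(pqn)^3+C\sqrt\eps\,b.
\end{equation}
Subtract this from~\eqref{eq:gain} and integrate.
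\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:joint}]
We repeat the last proof, with $W=0$, $b=n$ and $T=y(pq)^{3/2}n^2$. This time we take
\[
\zeta^t=-\theta Z^t-\frac{a(t)}{n}D^t,\quad\text{where}\quad D^t_{ij}:=\sum_{k\ne i,j}(B^t_{ik}+B^t_{jk}),\quad a(t):=\frac{x}{pq(1-tx)}.
\]
We may assume that $x>0$. On our event, $\|B\|_2^2=pqn(n-1)+(q-p)\sum_id_i\sim pqn^2$. Therefore
\[
\E\sum_fB_fD_f^t=t\,\E\big(|d|^2-\|B\|_2^2\big)\le-(tx-o(1))pqn^2.
\]
Let $d^t:=B^t\one$. Then $D^t_{ij}=d_i^t+d_j^t+O(1)$ and $\E(\sum_id_i^t)^2=o(n^3)$. Also $\E|d^t|^2=t^2\E|d|^2+t(1-t)\E\|B\|_2^2$. It follows that
\[
\E|D^t|^2=n\E|d^t|^2+o(n^3)\le\big(t(1-tx)+o(1)\big)pqn^3.
\]

By Hoeffding's inequality, $\max_f|D^t_f|\le3\eps n$ except with exponentially small probability. So the cubic terms in~\eqref{eq:Lambda} contribute $O(\eps n)$. The cross term contributes $O(\sqrt n)$, because $\theta=O(1/n)$ and
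\[
\Big|\E\sum_fD_f^tZ_{0,f}^t\Big|\le\sqrt n\,\E\big(|d^t|\,\|Z_0^t\|_\infty\big)+O(n^{5/2})=O(n^{5/2}).
\]

Thus, up to $O(\sqrt\eps\,n)$, the new part of $\zeta^t$ increases our bound on the integrand in Lemma~\ref{lem:entropy} by
\[
n\Big(a(t)pq\,tx-\tfrac12a(t)^2(pq)^2\,t(1-tx)\Big)=\frac{n\,tx^2}{2(1-tx)}.
\]
The integral of this over $[0,1]$ is $n\phi(x)$.
\end{proof}

For larger deviations we first separate off the part of the graph which carries the large eigenvalues. Given a partition of $[n]$, define the \emph{block average} $W$ of $B$ as follows: $W_{ii}=0$, and $W_f$ is the average of $B$ over the pairs whose ends lie in the same classes as those of $f$.

\begin{lem}\label{lem:part}
Fix $\eps>0$ and let $b=\Omega(n^{3/2})$. Suppose that $B=B^\flat+B^\sharp$ as in Lemma~\ref{lem:tal}. Then there is a partition into at most $(\log n)^{C_\eps}$ classes whose block average satisfies
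\[
\|B^\sharp-W\|_\infty\le\eps\sqrt b,\qquad\|W\|_2\le C\sqrt b,\qquad\|W\|_1\le(\log n)^{C_\eps}\sqrt b+n.
\]
\end{lem}

\begin{proof}
Let $B_1$ be the part of the spectral decomposition of $B^\sharp$ with eigenvalues of modulus at least $\eps\sqrt b/4$. It has rank $O(\eps^{-2})$. In each of its unit eigenvectors, replace the coordinates of modulus below $\eps'/\sqrt n$ by zero, and round the others to signed powers of $1+\eps'$. Take the partition into common level sets of the rounded vectors, and let $\Pi$ be the orthogonal projection onto the vectors which are constant on classes.

If $\eps'$ is small enough, then $\|B_1-\Pi B_1\Pi\|_\infty\le\eps\sqrt b/4$. Hence
\[
\|B^\sharp-\Pi B\Pi\|_\infty\le3\eps\sqrt b/4+C\sqrt n.
\]
As $\Pi$ has polylogarithmic rank, $\|\Pi B\Pi\|_2\le C\sqrt b$. Finally, $\|W-\Pi B\Pi\|_\infty\le1$, and the three bounds follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
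Let $b:=\Psi(T)\gg n$. By Lemma~\ref{lem:tal}, we have $B=B^\flat+B^\sharp$, with $\|B^\flat\|_\infty\le C\sqrt n$ and $\|B^\sharp\|_2\le C\sqrt b$, except with probability $\exp(-2b)$. If $g=3$ and $b\ll n^{3/2}$, then $\|B^\sharp\|_4=o(n^{3/4})$, and we are done by Lemma~\ref{lem:gauss}(ii) with $W=0$.

In the remaining cases, $b=\Omega(n^{3/2})$ and $T=\Theta(b^{g/2})$. Apply Lemma~\ref{lem:part}. There are $\exp(o(b))$ choices for the partition and the block average $W$, so we may fix them. Let $\cE$ be the set of graphs with $\tr B^g\le-T$ which give rise to these choices. The likelihood ratio of $\P_p$ and $\P_W$ is constant on $\cE$, and by~\eqref{eq:kappa},
\begin{equation}\label{eq:tilt}
\P_p(\cE)=\exp\Big(-\sum_fh(W_f)\Big)\P_W(\cE)\le\exp\big(-\kappa_gT_2^{2/g}\big)\,\P_W(\cE),
\end{equation}
where $T_2:=\max\{-\tr W^g,0\}$. On $\cE$ we have $Y=B^\flat+Y^\sharp$, where $Y^\sharp:=B^\sharp-W$ satisfies $\|Y^\sharp\|_k\le C\eps^{1-2/k}\sqrt b$ for $k\ge2$.

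If $g\ge5$, then $\|B^\flat\|_g\le Cn^{1/2+1/g}=o(\sqrt b)$. So $\|Y\|_g\le C\sqrt{\eps b}$, and $T_2\ge(1-C\sqrt\eps)T$. The result follows from~\eqref{eq:tilt}.

Now let $g=3$. We have $|\tr W^2Y|\le\|W\|_2^2\|Y\|_\infty\le C\eps T$, and
\[
|\tr WY^2|\le\|W\|_1\|B^\flat\|_\infty^2+\|W\|_2\|Y^\sharp\|_2\big(2\|B^\flat\|_\infty+\|Y^\sharp\|_\infty\big)\le C\eps T.
\]
So on $\cE$ we have $\tr Y^3\le-(T-T_2-C\eps T)$. If $T_2\ge(1-\sqrt\eps)T$, then~\eqref{eq:tilt} suffices, and so we assume otherwise.

If $b=\Theta(n^{3/2})$, then~\eqref{eq:tilt} and Lemma~\ref{lem:gauss}(ii) give $\P_p(\cE)\le\exp(-\Psi(T)+C\eps^{1/4}b)$. If $b\gg n^{3/2}$, then Lemma~\ref{lem:gauss}(i), with $\gamma=C\sqrt{\eps b}$, gives $\P_W(\cE)\le\exp(-cb/\eps)$. Letting $\eps\to0$ completes the proof.
\end{proof}

\section{The lower bound -- Proposition~\ref{prop:lower}}\label{sec:lower}

We construct a law to which Lemma~\ref{lem:change} applies. It has one ingredient for each of the three causes. Note that $b=o(n^2)$. In this section, asymptotic estimates of random quantities hold in probability.

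Order the pairs lexicographically. Let $u_f$ be independent and uniform on $[0,1]$, and put $B^0_f:=1_{u_f\le p}-p$.

\subsection{The construction}

\emph{A planted set.} If $T_2=0$, let $W=0$. Otherwise, choose a step kernel $W_*$, with values strictly between $-p$ and $q$, for which the ratio in~\eqref{eq:kappa} is at most $\kappa_g+\eps$. Let $k\sim(T_2/|t(C_g,W_*)|)^{1/g}$, so that $k^2=O(b)$. Implicit constants below may depend on $W_*$.

For distinct $i,j\le k$, set $W_{ij}:=W_*(i/k,j/k)$, and let $r_i:=\sum_{j\le k}W_{ij}$. For $i\le k<j$, set $W_{ij}:=-r_i/(n-k)$. On the remaining pairs, take the constant value which makes $W\one=0$. The entries outside $[k]^2$ are $o(1)$, and their squares sum to $O(k^3/n)=o(k^2)$. Also, $W$ has bounded rank up to a diagonal correction. Hence $\|W\|_1=O(k)$, and
\begin{equation}\label{eq:W}
\tr W^g\sim-T_2,\qquad\sum_fh(W_f)\le(\kappa_g+\eps+o(1))T_2^{2/g}.
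\end{equation}

\emph{Codegrees.} Let $Z_{ij}:=\sum_{l<\min(i,j)}B^0_{il}B^0_{jl}$ for $i\ne j$, and let $\theta:=T_1/((pq)^2n^3)$. Each $Z_f$ depends only on earlier pairs. The $Z_f$ are uncorrelated, and $\E|Z|^2=\binom n3(pq)^2$. Up to its diagonal, $Z$ is the lower triangular part of $B^0$ multiplied by its transpose, so $\|Z\|_\infty=O(n)$.

\emph{Degrees.} Let $J:\mathbb R^N\to\mathbb R^n$ be the map $B\mapsto B\one$. Let $\Pi$ be the orthogonal projection onto the $n$-dimensional range of $J^{\mathsf T}$, so that $\Pi_{ff}=n/N$ by symmetry. Consider the Cholesky factorisation
\[
\Sigma:=I-x\Pi=(I+M)\,\Theta\,(I+M)^{\mathsf T},
\]
where $M$ is a strictly lower triangular $N\times N$ matrix and $\Theta$ is diagonal.

We have $1/(\Sigma^{-1})_{ff}\le\Theta_{ff}\le\Sigma_{ff}$, and so $\Theta_{ff}=1+O(1/n)$. It follows that $\|M\|_\infty=O(1)$, and that each row of $M$ has squared norm $O(1/n)$. Taking traces and determinants,
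\begin{equation}\label{eq:M}
\|M\|_2^2=\tr\Sigma-N-\log\det\Sigma+O(1)=2n\phi(x)+O(1).
\end{equation}

Now let $V:=MB^0-\theta Z\in\mathbb R^N$, and let $Q$ be the law of the graph in which $f$ is an edge if $u_f\le p+W_f+V_f$. We have $\E V_f=0$ and $\E V_f^2=O(b/n^2)$. Since $\theta^2n=O(n^{-1/2})$, Hoeffding's inequality gives $\max_f|V_f|\le n^{-1/5}$ except with superpolynomially small probability. We replace $V_f$ by zero whenever it exceeds this bound, which has no effect on the estimates below.

\subsection{The entropy}

As $V_f$ is determined by the earlier $u_{f'}$, the chain rule and convexity of relative entropy give $\KL(Q\|\P_p)\le\E\sum_fh(W_f+V_f)$. We expand each term about $W_f$. The linear terms have mean zero. The second derivative is $(1+o(1))/pq$, except on the $o(n^2)$ pairs inside $[k]$, where it is bounded. The linear form $(MB^0)_f$ is uncorrelated with $Z_f$. So, by~\eqref{eq:W} and~\eqref{eq:M},
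\begin{equation}\label{eq:KL}
\KL(Q\|\P_p)\le\sum_fh(W_f)+\frac{\|M\|_2^2}{2}+\frac{\theta^2\E|Z|^2}{2pq}+o(b)\le(1+\eps+o(1))\,b.
\end{equation}

\subsection{Degrees and cycles}

Before adjustment, the matrix of the graph is $W+V+Y$, where the $Y_f$ are bounded martingale differences. By the Hoeffding-Azuma inequality, $\max_i|(Y\one)_i|=o(n)$, and with a net we also get $\|Y\|_\infty=O(\sqrt n)$. Moreover,
\[
\tr Y^3=6\sum_{i<j}Y_{ij}\sum_{l<i}Y_{li}Y_{lj}=O(n^{3/2}),
\]
as both sums are martingales. The entries of $\Xi:=Y-B^0$ are also martingale differences, with $\E\Xi_f^2\le\E|W_f+V_f|$. Hence $\|\Xi\|_2$ and $|\Xi\one|$ are $o(n)$.

The sum of the entries of $W+V+Y$ is $O(n)$. So adjustment changes $O(n)$ random pairs, and $O(\log n)$ at any one vertex. Let $S$ be the matrix of these changes. The final graph has
\[
B=W+V+S+Y,\quad\text{with}\quad\|V+S\|_2=O(\sqrt b)\quad\text{and}\quad\|V+S\|_\infty=O(\sqrt n).
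\]
In particular, $\max_i|d_i|=o(n)$.

We use the following consequence of the Efron-Stein inequality (see~\cite{BLM}) and the product rule. If $a$ and $a'$ are vectors whose entries are multilinear polynomials in $B^0$, with Jacobians $\nabla a$ and $\nabla a'$, then
\begin{equation}\label{eq:ES}
\Var(a\cdot a')\le C\,\E\big(\|\nabla a\|_\infty^2|a'|^2+\|\nabla a'\|_\infty^2|a|^2\big).
\end{equation}

Let $a:=J(I+M)B^0$. Then $d-a=(\Xi+S-\theta Z)\one$ has norm $o(n)$. We have
\[
\E|a|^2\sim pq\tr(J\Sigma J^{\mathsf T})\sim(1-x)pqn^2,
\]
and $\Var|a|^2=O(n^3)$ by~\eqref{eq:ES}. This proves the claim about $|d|^2$.

If $g\ge5$, then $\|B-W\|_g=O(n^{1/2+1/g})=o(k)$, and so $\tr B^g\sim\tr W^g\sim-T_2$.

If $g=3$, then we expand the cube. Using the norm bounds above, including $\|W\|_1=O(\sqrt b)$, we obtain
\[
\tr B^3=\tr W^3+3\tr\big((V+S)Y^2\big)+O\big(b\sqrt n+n\sqrt b\big).
\]
Since $\|Y^2-(B^0)^2\|_2=o(n^{3/2})$, we may replace $Y$ by $B^0$ here, at a cost of $o(b^{1/2}n^{3/2})$. Let $\bar Z$ be the off-diagonal part of $(B^0)^2$. Its entries are $O(\sqrt n\log n)$, so the contribution of $S$ is negligible. Thus
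\[
\tr B^3=\tr W^3+6\,V\cdot\bar Z+o(b^{1/2}n^{3/2}).
\]
Finally, $6\,\E(V\cdot\bar Z)=-6\theta\,\E|Z|^2=-(1+o(1))T_1$. We have $\|\nabla V\|_\infty=O(1)$ and $\|\nabla\bar Z\|_\infty=O(\sqrt n)$, except with exponentially small probability. So $\Var(V\cdot\bar Z)=O(n^3)$ by~\eqref{eq:ES}, which proves the claim about $\tr B^3$.

Proposition~\ref{prop:lower} now follows from Lemma~\ref{lem:change} and~\eqref{eq:KL}, on letting $\eps\to0$ sufficiently slowly. \qed

\section{Sparse random graphs -- Theorem~\ref{thm:sparse}}\label{sec:sparse}

In this section $p=m/N$, and constants depend only on $H$. A \emph{kernel} is a bounded symmetric function $W:[0,1]^2\to[0,\infty)$ with $\iint W=1$, and
\[
\Ent(W):=\iint(W\log W-W+1).
\]
The theorem follows from two lemmas on kernels, in which $\delta>0$ is sufficiently small.

\begin{lem}\label{lem:k1}
There is $c_0>0$ such that every kernel with $\Ent(W)\le c_0\delta\log(1/\delta)$ has $t(H,W)\ge1-\delta/2$.
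\end{lem}

\begin{lem}\label{lem:k2}
If $H$ is connected and not Sidorenko, then there is a kernel $W\le\delta^{-C}$ with $\Ent(W)\le C\delta\log(1/\delta)$ and $t(H,W)\le1-3\delta$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
For small $c$ we have $\delta p^e\gg n^{-1/2}$. If $H$ is Sidorenko, then every graph with $m$ edges has $N_H\ge p^en^v-O(n^{v-1})>(1-\delta)L_H(m)$.

Otherwise, take $W$ from Lemma~\ref{lem:k2}. For small $c$ we have $pW\le\delta$. Give the vertices independent uniform labels $x_i$, and let $Q$ be the law in which $ij$ is an edge with probability $pW(x_i,x_j)$. Then
\[
\KL(Q\|\P_p)\le m\Big(\Ent(W)+2p\iint W^2\Big)\le Cm\delta\log(1/\delta).
\]
By vertex exposure, the number of edges has fluctuations $O(n^{3/2})$, and $N_H$ has fluctuations $O(n^{v-1/2})$. So after adjustment $N_H\le(1-\delta)L_H(m)$ with probability $1-o(1)$. Lemma~\ref{lem:change} gives the upper bound on $R_H(\delta)$.

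For the lower bound we cover the graphs by convex sets, in the manner of Cook and Dembo~\cite{CD}. Let $\eps:=\delta^2p^e$. By the theorem of Frieze and Kannan~\cite{FK}, every adjacency matrix is within $\eps n^2$, in the cut norm, of a sum of $O(\eps^{-2})$ bounded multiples of indicators of rectangles. Hence all graphs are covered by $\exp(O(n\eps^{-2}))=\exp(o(m\delta))$ cut norm balls of radius $2\eps n^2$.

Let $\cE$ be the set of graphs in one ball with $m$ edges and $N_H\le(1-\delta)L_H(m)$. Let $\bar A$ be the mean adjacency matrix under $\P_p(\,\cdot\mid\cE)$. It lies in the same ball. Let $W$ be the step kernel of $\bar A/p$, with value $1$ on the diagonal cells. The counting lemma gives
\[
t(H,W)\le1-\delta+O(\delta^2)+O(p^{-e}/n)<1-\delta/2.
\]
By superadditivity of relative entropy and Lemma~\ref{lem:k1},
\[
-\log\P_p(\cE)\ge\sum_fh(\bar A_f-p)\ge m\Ent(W)\ge c_0m\delta\log(1/\delta).
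\]
Summing over the balls completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:k1}]
Let $K:=\delta^{-1/(10e)}$ and $U:=\min\{W,K\}-1$. Then
\[
\Big|\iint U\Big|\le\frac{2\Ent(W)}{\log K}\le20ec_0\delta\qquad\text{and}\qquad\sigma^2:=\iint U^2\le2K\Ent(W).
\]
We have $t(H,W)\ge t(H,1+U)=1+\sum_Ft(F,U)$. If $c_0$ is small, then the single edges contribute at least $-\delta/4$. The other stars together make a non-negative contribution, since $\psi_k\ge0$ on $[-1,\infty)$.

Any other $F$ with an isolated edge has $|t(F,U)|\le\delta K^e\sigma$. Each remaining $F$ contains a triangle, a path of length three, or two disjoint paths of length two. By Cauchy-Schwarz, it has $|t(F,U)|\le K^e\sigma^3$. Both bounds are $o(\delta)$ as $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:k2}]
Let $W_1$ be a kernel with $\tau:=t(H,W_1)<1$. Its $k$th tensor power $W_k$ has $t(H,W_k)=\tau^k$ and $W_k\le C^k$. We hide a proportion $8\delta$ of the edges in a small copy of $W_k$.

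Split $[0,1]$ into parts of measure $\delta$ and $1-\delta$. Let $W$ be a rescaled copy of $8W_k/\delta$ on the first part, the constant $(1-8\delta)/(1-\delta)^2\le1-5\delta$ on the second, and zero between them. This is a kernel. As $H$ is connected,
\[
t(H,W)\le(8/\delta)^e\tau^k+1-5\delta,
\]
which is at most $1-3\delta$ for some $k=O(\log(1/\delta))$. Then $W\le\delta^{-C}$, and $\Ent(W)=\iint W\log W\le8C\delta\log(1/\delta)$.
\end{proof}

\end{document}
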